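\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newcommand\R{{\mathbb R}}
\newcommand\dee{\partial}
\newcommand\Om{\Omega}
\newcommand\Obar{\overline{\Omega}}
\newcommand\Dbar{\overline{D}}
\newcommand\F{{\mathcal F}}
\newcommand\M{{\mathcal M}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Simple double quadrature domains]
{Double quadrature domains with simple nodes and real weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smoothly bounded finitely connected planar domain can
be mapped, by a conformal map arbitrarily close to the identity, onto a
domain where the area integral and the boundary integral of each harmonic
function $u$ are $\sum\pi r_j^2u(a_j)$ and $\sum 2\pi r_ju(a_j)$, with
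finitely many fixed points $a_j$ and real numbers $r_j$. This strengthens
the density theorem of Bell, Gustafsson, and Sylvan, whose identities are
for holomorphic functions and contain derivatives and complex
coefficients. We also show that density fails if the $r_j$ are required
to be positive, or to have equal absolute values.
\end{abstract}

\maketitle

\section{Introduction}

On a disc with center $a$ and radius $r$, the area integral and the
boundary integral of a harmonic function $u$ are
$$\pi r^2u(a)\qquad\text{and}\qquad 2\pi r\,u(a).$$
These formulas contain no derivatives, their weights are real, and they
apply to all harmonic functions. We show that all three features can be
kept on domains of nearly arbitrary shape.

A {\it smooth domain\/} is a bounded planar domain whose boundary consists
of finitely many disjoint $C^\infty$ Jordan curves. It is an {\it area
quadrature domain\/} if the area integral of a holomorphic function is a
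fixed finite linear combination of values of the function and its
derivatives. {\it Arc length quadrature domains\/} are defined in the same
way from the boundary integral, and a {\it double quadrature domain\/} is
both. We call a smooth domain $D$ a {\it simple double quadrature
domain\/} if there are two finite sums, with nodes in $D$, such that
\begin{equation}\label{simple}
\iint_D u\,dA=\sum_j \pi m_ju(a_j),\qquad
\int_{bD}u\,ds=\sum_j\lambda_ju(c_j)
\end{equation}
for all $u$ harmonic in $D$ and continuous on $\Dbar$. In each sum the
nodes are distinct and the weights are non-zero.

The study of area quadrature domains goes back to Aharonov and Shapiro
\cite{AS}, and that of arc length quadrature domains to Avci \cite{Av} and
Shapiro and Ullemar \cite{SU}. Gustafsson \cite{G1,G2} proved a density
theorem for each class. For area alone, harmonic test functions and
positive representing measures are treated in \cite{G3,GSS,Sa2}.
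The closest earlier result is due to Bell, Gustafsson, and Sylvan
\cite[Theorem~1.4]{BGS}: every smooth domain is carried onto a double
quadrature domain by a biholomorphic map arbitrarily $C^\infty$ close to
the identity. The identities they obtain are for holomorphic functions and
have a single node of high order, with complex coefficients. Bell
\cite{B1,B2} developed the consequences of that theorem. We know of no
earlier density theorem for identities of the form \eqref{simple}.

Our first theorem says what such identities must look like. It is an easy
variant of the characterizations in \cite{G1,G2}. Let $\nu$ be the outer
unit normal, written as a complex number. Recall that the Schwarz function
$S$ of an area quadrature domain is meromorphic in the domain and equals
$\bar z$ on the boundary.

\begin{thm}\label{char}
A smooth domain $D$ that satisfies the first identity in \eqref{simple} is
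a simple double quadrature domain if and only if $-S'=g^2$, where $g$ is
meromorphic in $D$, has boundary values $\bar\nu$, and satisfies
$\Re\int g\,dz=0$ along paths joining the boundary curves. In that case
the two identities have the same nodes, and there are non-zero real
numbers $r_j$ such that they read
\begin{equation}\label{discs}
\iint_D u\,dA=\sum_{j=1}^N\pi r_j^2\,u(a_j),\qquad
\int_{bD}u\,ds=\sum_{j=1}^N2\pi r_j\,u(a_j).
\end{equation}
\end{thm}

The main result is that these domains are dense.

\begin{thm}\label{main}
Let $\Om$ be a smooth domain of any finite connectivity. There are
biholomorphic maps $f$, arbitrarily close to the identity in
$C^\infty(\Obar)$, such that $D=f(\Om)$ is a simple double quadrature
domain. Thus \eqref{discs} holds for every $u$ harmonic in $D$ and
continuous on $\Dbar$. Moreover, $f$ can be chosen so that
$$\iint_D\varphi\,dA\ge\sum_{j=1}^N\pi r_j^2\,\varphi(a_j)$$
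for every $\varphi$ subharmonic near $\Dbar$.
\end{thm}

Theorem~\ref{main} contains \cite[Theorem~1.4]{BGS}. It does not follow by
splitting the node in \cite{BGS} into a small cluster, because the area
weights in \eqref{discs} are forced to be positive. One would like to go
further and take all $r_j$ positive, or to make the area formula an
arithmetic mean. Neither is possible.

\begin{thm}\label{sharp}
{\rm (a)} A smooth convex domain other than a disc is not a $C^1$ limit of
simple double quadrature domains with all $r_j>0$.

{\rm (b)} If a smooth domain $\Om$ is a $C^2$ limit of simple double
quadrature domains, in each of which all the $|r_j|$ are equal, then $\Om$
is an area quadrature domain or $\int_{b\Om}\nu^3\,ds=0$. Such limits are
nowhere dense among smooth domains.
\end{thm}

The domains of Theorem~\ref{main} have all the properties of double
quadrature domains listed in \cite{BGS}, and the following ones besides.

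$\bullet$ Harmonic functions cannot distinguish $D$ from the discs
$|z-a_j|<|r_j|$, counted with multiplicity, nor $bD$ from the bounding
circles, counted with the signs of the $r_j$.

$\bullet$ Arc length on $bD$ is a finite real linear combination of
harmonic measures.

$\bullet$ The subharmonic inequality identifies $D$ as the non-coincidence
set of the obstacle problem for $\sum\pi r_j^2\delta_{a_j}$, so $D$ can be
recovered from its data (see \cite{Sa1}). General quadrature data need not
determine even a simply connected domain \cite{LL}.

$\bullet$ Since $g^2$ has no residues, $g-r_j/(z-a_j)$ vanishes at $a_j$.
Hence the nodes are stationary point vortices, with strengths proportional
to $r_j$, in a flow of constant speed along $bD$. (For double quadrature
domains in fluid dynamics, see \cite{C}.)

We prove Theorem~\ref{char} in \S\ref{sec2}. In \S\ref{sec3} we
approximate $\Om$ by an area quadrature domain with positive weights. The
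zeros of $S'$ then obstruct the square root $g$. In \S\ref{sec4} we perturb
the domain until these zeros are joined in pairs by trajectories of the
quadratic differential $-S'dz^2$. In \S\ref{sec5} each of the resulting
branch cuts is replaced by a row of poles. This settles the simply
connected case. The general case is completed in \S\ref{sec6}, and
Theorem~\ref{sharp} is proved in \S\ref{sec7}.

Several ideas are borrowed. Solving the inverse potential problem locally
by the implicit function theorem is classical \cite{Ch}. Closing
trajectories by making periods rational is the idea behind the density of
Strebel differentials \cite{DH}. Describing equilibria by zeros of
solutions of a linear differential equation goes back to Stieltjes, and
the relation of their limits to closed quadratic differentials is developed
in \cite{MR}. The estimates in \S\ref{sec5} are those of the complex WKB
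method \cite{F}.

\section{Proof of Theorem~\ref{char}}\label{sec2}

The weights in \eqref{simple} are real, as one sees by conjugating. Suppose
that the first identity holds, and put
\begin{equation}\label{S}
S(z)=\sum_j\frac{m_j}{z-a_j}
+\frac1{2\pi i}\int_{bD}\frac{\bar w\,dw}{w-z},\qquad z\in D.
\end{equation}
By the Cauchy--Green formula, the last term is
$\bar z-\pi^{-1}\iint_D(z-w)^{-1}dA(w)$. This area integral is continuous
in the plane and equals $\pi\sum m_j/(z-a_j)$ outside $\Dbar$. Hence
$S=\bar z$ on $bD$. Differentiating along the boundary gives
\begin{equation}\label{bdry}
-S'=\bar\nu^2\quad\text{on }bD.
\end{equation}
So far a $C^3$ boundary would suffice.

Let $G$ be the Green's function, normalized by
$-\Delta G(\cdot,a)=\delta_a$. The second identity in \eqref{simple} says
exactly that $v=-\sum\lambda_jG(\cdot,c_j)$ has $\dee_\nu v=1$ on $bD$. If
it holds, then $g=2\,\dee v/\dee z$ equals $\bar\nu$ on $bD$, has simple
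poles with residues $r_j=\lambda_j/2\pi$, and satisfies $\Re(g\,dz)=dv$.
By \eqref{bdry}, $g^2=-S'$. Comparing poles gives \eqref{discs}.

Conversely, let $g$ be as in the theorem. Its residues $r_j$ satisfy
$r_j^2=m_j$, and $g\,dz=i\,ds$ on $bD$. Applying the hypothesis to two paths
that pass on opposite sides of $a_j$ shows that $r_j$ is real. (If $D$ is
simply connected, the paths begin and end on the one boundary curve.) Thus
$v=\Re\int g\,dz$ is single valued, and may be taken to vanish on $bD$. It
follows that $v=-\sum2\pi r_jG(\cdot,a_j)$. Since $\dee_\nu v=1$, the second
identity holds.

We note for later use that if all $m_j>0$, the $r_j$ are automatically
real. It is then enough to check $\Re\int g\,dz=0$ on one path from the
outer boundary curve to each inner one.

\section{Density of area quadrature domains with positive weights}
\label{sec3}

The domain $\Om$ is the conformal image of a domain with real analytic
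boundary, and the map can be approximated in $C^\infty$ by rational
functions. So we may assume that the boundary curves
$\gamma_0,\dots,\gamma_{n-1}$ of $\Om$ are real analytic; $\gamma_0$ is the
outer one. Fix $\ell\ge3$ and $0<\alpha<1$. Let $X$ be the real Banach
space of holomorphic functions in $C^{\ell,\alpha}(\Obar)$. All maps $f$
below lie in a small ball about the identity in $X$, and $D=f(\Om)$.
It suffices to approximate in $X$ for each $\ell$. Indeed, if $D$ has a
Schwarz function, then $\bar f=S\circ f$ on $b\Om$, and $f$ extends past
$b\Om$ by reflection.

We will repeatedly use the following form of the implicit function theorem
(Graves \cite{Gr}).

\begin{lem}\label{graves}
Let $\mathcal G_k$ and $\mathcal G$ be $C^1$ maps between Banach spaces,
with $\mathcal G_k\to\mathcal G$ in $C^1$ on a neighborhood of $x$. If
$d\mathcal G(x)$ is onto, then for large $k$ there are points $x_k\to x$
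such that $\mathcal G_k(x_k)=\mathcal G(x)$ and $d\mathcal G_k(x_k)$ is
onto.
\end{lem}

Let $P_a$ be the Poisson kernel of $\Om$ at $a$, viewed as a function on
$b\Om$, and let $P_a^f=P_{f^{-1}(a)}$. Put $\mathcal Bh=\dee_\nu w$, where
$\Delta w=h$ in $\Om$ and $w=0$ on $b\Om$. Then
$\Phi(f)=\mathcal B(|f'|^2)$ is a bounded quadratic map from $X$ to
$C^{\ell,\alpha}(b\Om)$. A {\it configuration\/} $x=(f,a,m)$ consists of a
map $f$, distinct nodes $a_j\in D$, and masses $m_j>0$. Define
\begin{align*}
\F(x)&=\Phi(f)-\pi\sum_jm_jP^f_{a_j},\\
Q_x(z)&=\sum_j\frac{m_j}{(z-a_j)^2}
-\frac1{2\pi i}\int_{bD}\frac{\bar w\,dw}{(w-z)^2}.
\end{align*}
We call $x$ a {\it solution\/} if $\F(x)=0$. By Green's formula, this means
that the first identity in \eqref{simple} holds. In that case $Q_x=-S'$,
and $Q_x=\bar\nu^2$ on $bD$.

The map $\F$ is smooth. So is $x\mapsto Q_x\circ f$, in the supremum norm
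on $\Obar$ away from the nodes. To check this at the boundary, pull back
the integral in \eqref{S} and write
$$\frac{f'(\tau)}{f(\tau)-f(z)}=\frac1{\tau-z}
+\frac{\dee}{\dee\tau}\log\frac{f(\tau)-f(z)}{\tau-z}.$$
The difference quotient is linear in $f$, close to one, and of class
$C^{\ell-1}$. Paths of integration that end on $bD$ will always be images
under $f$ of fixed paths near their ends.

Next we dispose of the subharmonic inequality. For a solution, let
$\mu=\pi\sum m_j\delta_{a_j}$, and let $U$ be the Green potential of
$\mu-dA$ on $D$. Then $U$ and $\nabla U$ vanish on $bD$, and
$\iint\varphi\,dA-\int\varphi\,d\mu=\iint U\Delta\varphi$. So the inequality
follows from $U>0$. This condition is stable. Suppose that $U>0$, that
$f_k\to f$ in $X$, and that the positive measures $\mu_k$ of the
corresponding solutions tend weakly to $\mu$, with supports in a fixed
compact subset of $D$. Near $b\Om$ the functions $U_k\circ f_k$ converge in
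$C^2$, have zero Cauchy data, and have Laplacian $|f_k'|^2$. Hence they are
positive in a fixed collar. Off the collar, truncate the Green's function
at a large height. The truncated potential of $\mu$ still exceeds the
potential of area, by compactness, and the truncated potentials of $\mu_k$
converge uniformly. So $U_k>0$ for large $k$. The argument does not need
$\mu$ to be atomic. Every later modification converges in this sense, so
we need only arrange $U>0$ once.

\begin{lem}\label{start}
There are solutions $x$, with $f$ arbitrarily close to the identity, such
that $d\F(x)$ is Fredholm and onto, $U>0$, and $Q_x$ has zeros, all of
which are simple.
\end{lem}

To prove this, note that the derivative of $\Phi$ at the identity is
$\xi\mapsto\mathcal B(2\Re\xi')$. By Schauder theory for the biharmonic
Dirichlet problem \cite{ADN}, $\mathcal B$ is an isomorphism from the
harmonic functions in $C^{\ell-1,\alpha}(\Obar)$ onto
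$C^{\ell,\alpha}(b\Om)$. The functions $\Re\xi'$ form a closed subspace. A
complement is spanned by $\log|z-c|$, $\Re(z-c)^{-1}$, and $\Im(z-c)^{-1}$,
with one point $c$ in each hole. Thus the derivative is Fredholm, and its
cokernel is represented by smooth functions. The $P_a$, with $a$ in any
open set, span a dense subspace of $C^\infty(b\Om)$, since a distribution
that annihilates them has zero Poisson integral. So finitely many of them
span the cokernel.

The Cauchy--Kovalevskaya theorem gives $U_0$ near $b\Om$ with
$\Delta U_0=1$ and zero Cauchy data. For small $\eta>0$, the level set
$U_0=\eta$ bounds an inner domain $\Om_\eta$. Redefine $U_0$ to be $\eta$ on
$\Om_\eta$. The measure $\mu_0=dA-\Delta U_0$ is area on $\Om_\eta$ plus a
positive layer on $b\Om_\eta$. It satisfies
$\int P_a\,d\mu_0(a)=\Phi(\mathrm{id})$, and $U_0>0$ in $\Om$.
Choose points $c_i\in\Om_\eta$ such that the $P_{c_i}$ span the cokernel.
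Replace the area measure on small disjoint discs about them by equal point
masses at the centers. This leaves $\int P_a\,d\mu_0$ unchanged and does
not decrease the potential. Approximate the rest of the measure weakly by
positive finite atomic measures $\mu_k'$ on its support, and apply
Lemma~\ref{graves} to
$$(f,m)\mapsto\Phi(f)-\pi\sum m_iP_{c_i}-\int P_a\,d\mu'_k(a).$$
Transporting the nodes by $f$ gives solutions with $d\F$ onto and $U>0$.

Finally, add a node $b$ of small mass $m$, where $Q_x(b)\ne0$. Restore
$\F=0$ by moving $x$ in a fixed complement of $\ker d\F$. At a zero $e$ of
$Q_x$, the derivative of $Q(e)$ at $m=0$ is $(e-b)^{-2}$ plus a harmonic
function of $b\in D$. For $b$ in a dense open set this is non-zero at every
$e$. By Rouch\'e's theorem, each zero then splits into simple zeros for
small $m$, and two simple zeros appear near $b$. This proves
Lemma~\ref{start}.

\section{Density of quadrature domains with closed trajectories}
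\label{sec4}

Let $x$ be as in Lemma~\ref{start}, and write $Q=Q_x$. The solutions near
$x$ with the same number of nodes form a finite dimensional manifold $\M$.
Since $Q$ has double poles and even winding number along each boundary
curve, it has an even number of zeros, $e_1,\dots,e_{2p}$.

A {\it trajectory\/} is a curve along which $\Re(\sqrt Q\,dz)=0$; see
\cite{St} for the basic facts. The boundary curves are trajectories. Since
$m_j>0$, the trajectories near a node are closed curves around it. Three
trajectories leave each zero. A trajectory joining two different zeros,
taken with its endpoints, will be called a {\it cut}.

Let $\Sigma$ be the compact Riemann surface of $\sqrt{\prod(z-e_i)}$, which
has genus $p-1$. The form $\Re(\sqrt Q\,dz)$ is single valued and closed on
the part of $\Sigma$ over $\Dbar$ minus the nodes. Its periods around the
nodes and the boundary curves are zero, so it defines a class
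$$\Pi(x)\in H^1(\Sigma,\R)\cong\R^{2p-2}.$$

\begin{lem}\label{subm}
After an arbitrarily small change of $x$, including the addition of
finitely many small masses, $\Pi$ is a submersion on $\M$ at $x$.
\end{lem}

We first record the effect of one small mass. Let $q$ range over a small
ball of bounded holomorphic functions on a disc, centered at a function
bounded away from zero, and let $b$ be near the center of the disc. In the
local coordinate $\xi=(z-b)\sqrt q$,
$$Q=q+m(z-b)^{-2}=q\,(1+m/\xi^2).$$
This has simple zeros at $\xi=\pm i\sqrt m$. On $|\xi|\ge|m|^{1/2}$ we use
the branch with $|\sqrt Q/\sqrt q-1|\le|m|/|\xi|^2$. Let $2\pi iA$ be the
integral of $\sqrt Q\,dz$ over a fixed small circle around $b$. Let $B$ be
its integral from the zero $\xi=i\sqrt m$ to a fixed point $z_*$ of that
circle, along a path that starts radially in $\xi$. Then
\begin{equation}\label{small}
\frac Am=\frac12\left(\frac1{\sqrt q}\right)'(b)+O(|m|),\qquad
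B=\int_b^{z_*}\sqrt q\,dz+O(|m|^{1/2}).
\end{equation}
The errors are holomorphic in $q$, $b$, and $\log m$. By Cauchy's
estimates, their first derivatives in these variables obey the same bounds.
We also write $B$ for this integral prolonged by a fixed path to an old
zero.

To prove the lemma, choose a smooth simple arc $K$ that starts at $e_1$,
passes through the zeros in order, ends at $e_{2p}$, and avoids the nodes.
Let $K_j$ be the part from $e_j$ to $e_{j+1}$. There is a branch $g$ of
$\sqrt Q$ on the connected set $D\setminus K$. Put
$$\kappa=\Im\,(1/g)',\qquad \zeta=v+it=\int g\,dz.$$
The function $\kappa$ is harmonic, and $\zeta$ is a local coordinate away
from the nodes. For $1\le j\le2p-2$, let $I_j=\Re\int_{K_j}\sqrt Q\,dz$,
using boundary values from one side. We have left out the last arc. Let $L$
be the derivative of $(\F,I_1,\dots,I_{2p-2})$ at $x$. Adding a mass at
$b\in D\setminus K$ changes these quantities at the rate
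$$\Psi(b)=\left(-\pi P^f_b,\
\Big(\Re\int_{K_j}\frac{dz}{2g(z)(z-b)^2}\Big)_{j}\right).$$
Let $\Lambda$ be the annihilator of the range of $L$. It is finite
dimensional. For $\lambda=(T,c)\in\Lambda$, the function
$W=\lambda\circ\Psi$ is harmonic in $D$ off $K_1,\dots,K_{2p-2}$. In
particular it is harmonic near $e_{2p}$. We claim that
\begin{equation}\label{claim}
\kappa\,\dee_tW-W\dee_t\kappa\equiv0\quad\text{implies}\quad\lambda=0.
\end{equation}

The hypothesis gives $W=\phi(v)\kappa$ locally, where $\kappa\neq0$. Taking
the Laplacian, $\phi''\kappa+2\phi'\kappa_v=0$. If $\phi$ is not constant,
then $\kappa_v/\kappa$ is independent of $t$ on an open set, and hence
everywhere by analyticity. But near $e_{2p}$, with $\zeta(e_{2p})=0$, we
have $(1/g)'=-(3\zeta)^{-1}(1+\cdots)$, where the dots are a power series in
$\zeta^{2/3}$. The leading term of $\kappa$ is therefore a multiple of
$t/(v^2+t^2)$, whose logarithmic $v$-derivative does depend on $t$. So $W$
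is a constant multiple of $\kappa$. As $\kappa$ is unbounded near $e_{2p}$,
$W\equiv0$. By the Plemelj formula, $\dee W/\dee b$ jumps across $K_j$ by a
non-zero multiple of $c_j(1/g)''$. Hence $c=0$. Then $T$ annihilates the
range of $d\F$, so $T=0$. This proves \eqref{claim}.

By \eqref{claim} we can choose points $b_1^0,\dots,b_h^0$, away from $K$ and
the nodes, such that $\kappa(b_i^0)\ne0$ and such that
$\kappa\,\dee_tW-W\dee_t\kappa$ vanishes at all of them only when
$\lambda=0$. Replace $x$ by $x+\epsilon y$, and add masses $\epsilon\mu_i$
at points $b_i$ near $b_i^0$, with $\mu_i$ near one. Let $A_i$, $B_i$ be the
corresponding integrals. By \eqref{small}, as $\epsilon\to0$ the map
$$(y,\mu,b)\mapsto\left(\epsilon^{-1}\big(\F,\,I-I(x)\big),\
2\epsilon^{-1}\Im A_i,\ \Re B_i\right)$$
converges in $C^1$, for bounded $y$, to
$$\Big(Ly+\sum\mu_i\Psi(b_i),\ \mu_i\kappa(b_i),\
\pm v(b_i)+\text{const}\Big).$$
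Take $\mu_i=1$ and $b_i=b_i^0$, and choose $y$ so that the $\F$ component of
the limit vanishes. At this point the derivative has closed range. If
$(\lambda,\alpha_i,\beta_i)$ annihilates the range, then
$\lambda\in\Lambda$, and at each $b_i^0$
$$W+\alpha_i\kappa=0,\qquad \dee_tW+\alpha_i\dee_t\kappa=0,\qquad
\dee_vW+\alpha_i\dee_v\kappa\pm\beta_i=0.$$
The first two equations give $\lambda=0$. Then $\alpha_i=\beta_i=0$.

Lemma~\ref{graves} now gives solutions at which the $2p-2+2h$ functions
$I_j$, $\Im A_i$, $\Re B_i$ have independent differentials on the new
manifold $\M$. They are linear functions of the new class $\Pi$, which lies
in a space of dimension $2(p+h)-2$. So $\Pi$ is a submersion, and
Lemma~\ref{subm} is proved.

\begin{lem}\label{closed}
If $\Pi$ is a submersion at $x$, then there are points of $\M$ arbitrarily
near $x$ at which every trajectory is closed or has both ends at zeros, and
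every component of the graph formed by the latter trajectories has exactly
two vertices.
\end{lem}

Work in a small open set of $\M$ on which $\Pi$ is a submersion, and hence
an open map. At a point where $\Pi$ is rational, $\Re\int\sqrt Q\,dz$ is a
well defined circle valued function on the double cover. Remove small discs
about the nodes, bounded by trajectories. The level sets are then compact,
so each trajectory is closed or has both ends at zeros. The trajectories of
the second kind form the {\it critical graph}. It is trivalent, so each
component has an even number of vertices. The rest of $D$, less the nodes,
consists of cylinders swept out by closed trajectories. Among the points
with rational $\Pi$, choose one for which the critical graph has the largest
number of components.

Choose one closed trajectory, the {\it core}, in each cylinder. Each core
separates the plane. So the cores cut out one region $R_i$ for each
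component of the graph, and $R_i$ retracts onto that component. In
particular, $\Pi$ vanishes on all cycles lying over $R_i$.

Suppose that $R_1$ contains more than two zeros. Join three of them by two
arcs in $R_1$ that meet only at a common endpoint. These lift to cycles $c$,
$c'$ with intersection number $\pm1$. Move to a nearby point of $\M$ at
which $\Pi$ has changed by a small non-zero rational multiple of the
functional ``intersection with $c'$.'' The real periods of the lifted cores
are still zero. Hence $\Re\int\sqrt Q\,dz$ is still single valued near each
core, and the cores persist as closed trajectories. Each perturbed $R_i$
contains a component of the new critical graph, and by maximality it
contains only one. Then $R_1$ again retracts onto that component, so
$\Pi(c)=0$. This contradicts $\Pi(c)\ne0$, and proves Lemma~\ref{closed}.

A connected trivalent graph with two vertices is either a {\it theta},
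with three edges joining the vertices, or a {\it dumbbell}, with two loops
and one edge joining the vertices. In either case it contains a cut.
Choosing one from each component, we get disjoint cuts $J_1,\dots,J_p$ whose
endpoints are all the zeros. There is then a single valued branch of
$\sqrt Q$ on $\Dbar\setminus\bigcup J_i$, and it equals $\pm\bar\nu$ on each
boundary curve.

\section{Density of simple double quadrature domains in the simply
connected case}\label{sec5}

The following lemma removes the cuts. We state it for any connectivity. For
configurations $x$ near a given one with cuts $J_i$, let $2\pi i\,C_i(x)$ be
the integral of $\sqrt{Q_x}\,dz$ over a loop around $J_i$. For
$1\le j\le n-1$, let $V_j(x)$ be the real part of its integral over a path
from $f(\gamma_0)$ to $f(\gamma_j)$ that avoids the cuts and the nodes.

\begin{lem}\label{cuts}
Let $x_*$ be a solution with $d\F(x_*)$ onto. Suppose that the zeros of
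$Q_{x_*}$ are simple and are the endpoints of disjoint cuts
$J_1,\dots,J_p$, and that a branch $g_*$ of its square root off the cuts
equals $\bar\nu$ on the whole boundary. Suppose also that all
$V_j(x_*)=0$, and that
$$(\Im C_1,\dots,\Im C_{p-1},V_1,\dots,V_{n-1})$$
is a submersion on $\M$ at $x_*$. Then for large $k$ there are
configurations $x_k\to x_*$ which, after the addition of $k$ nodes of mass
$O(k^{-2})$ near each cut, are solutions whose domains are simple double
quadrature domains.
\end{lem}

Granting the lemma, we prove Theorem~\ref{main} for $n=1$. Take a solution
from Lemma~\ref{closed}, and choose the sign of $g_*$ so that
$g_*=\bar\nu$ on the boundary. There are no $V_j$. Lifts of loops around
$p-1$ of the cuts are independent in $H_1(\Sigma)$, so the remaining
hypothesis follows from Lemma~\ref{subm}.

We turn to the proof of Lemma~\ref{cuts}. The new nodes will be zeros of a
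solution of $\rho^2\psi''=q\psi$. We begin near a single cut $J=J_i$ and
drop the index.

The number $C=C(x_*)$ is real, and $\pi|C|=\int_J|g_*|\,|dz|>0$. There is a
conformal coordinate $w$ near $J$ that takes $J$ onto $[-1,1]$ and
satisfies
$$g_*\,dz=-2C\sqrt{w^2-1}\,dw,$$
where $\sqrt{w^2-1}\sim w$ at infinity. To get it, match the primitives of
the two sides along $J$ and $[-1,1]$. The resulting homeomorphism extends
biholomorphically near each point. This includes the endpoints, because the
$2/3$ power of a primitive is a local coordinate there.

Write $w=\cosh(\sigma+i\theta)$. For small $\sigma_0>0$, let
$E_1,\dots,E_9$ be the curves $\sigma=\sigma_0,\dots,9\sigma_0$. We take
$\sigma_0$ so small that the regions $\sigma\le10\sigma_0$ for the different
cuts are disjoint and miss the nodes and the paths defining $V_j$. Let
$z_+$ and $z_-$ be the points of $E_6$ with $\theta=0$ and $\theta=\pi$. We
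have
$$\Re\int g_*\,dz/C=\sigma-\tfrac12\sinh2\sigma\cos2\theta.$$
This increases strictly if we move inward from $z_+$ along $\theta=0$, and
then along a curve $\sigma=\text{const}$ as far as $|\theta|=\pi/2$.
Replace such paths by inscribed polygons in the coordinate $\int g_*dz$,
and use compactness. We find $c>0$ such that every point in the right half
of the closed annulus between $E_1$ and $E_5$ is reached from $z_+$ by a
path of length between $c$ and $1/c$ on which
\begin{equation}\label{rise}
\Re(g_*\,dz/C)\ge c\,|dz|.
\end{equation}
The paths stay inside $E_7$ and away from $J$, and those ending on $E_5$
stay outside $E_4$. The left half is reached from $z_-$ in the same way.
Inequality \eqref{rise} also holds along the imaginary $w$-axis from the
bottom of $E_1$ to its top, for a branch continued across $J$.

Let $q$ be holomorphic and uniformly close to $Q_{x_*}$ inside $E_8$. Let
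$M$ be a complex number close to $C$, and put $\rho=M/k$. For a non-zero
solution of $\rho^2\psi''=q\psi$, the function
$\chi=(\rho\psi'-\sqrt q\,\psi)/(\rho\psi'+\sqrt q\,\psi)$ satisfies
$$\chi'=-\frac{2\sqrt q}{\rho}\,\chi-\frac{q'}{4q}(1-\chi^2).$$
On our paths, $\Re(\sqrt q\,dz/\rho)\ge\frac12ck|dz|$. Suppose that the
initial value $\chi_0$ has $|\chi_0|\le1$ and that $k$ is large. Variation
of constants shows that $|\chi|$ never reaches $2$, and that after length
$\tau$
\begin{equation}\label{wkb}
|\chi|\le|\chi_0|e^{-ck\tau}+O(1/k).
\end{equation}

Given numbers $\beta_\pm$ close to $g_*(z_\pm)$, let $\psi_\pm$ be the
solutions with $\psi_\pm(z_\pm)=1$ and $\rho\psi_\pm'(z_\pm)=\beta_\pm$. Put
$y=\rho\psi_+'/\psi_+$ on the right half of $E_1$, and
$y=\rho\psi_-'/\psi_-$ on the left half. By \eqref{wkb}, the holomorphic
maps $(q,\beta_\pm,M)\mapsto y\in L^\infty(E_1)$ converge uniformly to
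$\sqrt q$ as $k\to\infty$. Hence they converge in $C^1$ on a smaller ball.
Suppose now that
\begin{equation}\label{quant}
\frac1{2\pi i}\int_{E_1}y\,dz=M.
\end{equation}
Then $\exp(\rho^{-1}\int_{E_1}y\,dz)=1$, which says that $\psi_+/\psi_-$
takes the same value at the top and at the bottom of $E_1$. So a
non-trivial linear combination of $\psi_+$ and $\psi_-$ vanishes at both
points. A non-zero solution cannot do this: it would have $\chi=1$ at both
ends of the crossing path, contrary to \eqref{wkb}. Thus $\psi_+$ and
$\psi_-$ are proportional, and $y=\rho\psi'/\psi$ for a single solution
$\psi$. By \eqref{quant}, $\psi$ has exactly $k$ zeros $\xi_1,\dots,\xi_k$
inside $E_1$, and they are simple.

Next we set up the global equations. A function holomorphic in an annulus
around $J$ splits as $\phi=\phi^++\phi^-$, with $\phi^+$ holomorphic inside,
and $\phi^-$ holomorphic outside and zero at infinity. For $y$, we define
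$y^-$ by the Cauchy integral over $E_1$. The unknowns are $x$ and, for each
cut, a complex number $M_i$ and a bounded holomorphic function $\omega_i$
outside $E_2$ that vanishes at infinity. They range over a small ball about
$(x_*,C_i(x_*),g_*^-)$. Put
$$\rho_i=M_i/k,\qquad \widetilde Q=Q_x-\sum_i\rho_i\omega_i',\qquad
g=\sqrt{\widetilde Q},$$
where $g$ is the branch close to $g_*$ on and outside the curves $E_3$.
Near $J_i$, let $y_i$ be the function $y$ above, formed with
$$q=(g^2+\rho_ig')^+,\qquad\beta_\pm=g(z_\pm),\qquad M=M_i.$$
For $u$ real and harmonic near the region bounded by $E_3$, let $h_u$ be the
holomorphic function with real part $u$ that is real at a fixed point of
$J_i$, and set
$$T_i(u)=\pi\Re(\rho_i^2)\,
\Re\left(\frac1{2\pi i\rho_i}\int_{E_3}\omega_ih_u\,dz\right).$$
Consider the following system, in which $T_i$ acts in the variable $a$:
\begin{gather*}
\F(x)=\sum_iT_i(P^f_a),\qquad \omega_i=y_i^-,\qquad
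M_i=\frac1{2\pi i}\int_{E_1}y_i\,dz\quad(i\le p),\\
\Im M_i=0\quad(i<p),\qquad
\Re\int g\,dz=0\ \text{ on the paths defining the }V_j.
\end{gather*}
Both $T_i$ and $\widetilde Q-Q_x$ are $O(1/k)$ in $C^1$. So the system
converges in $C^1$ to
$$\F(x)=0,\quad\omega_i=(\sqrt{Q_x})^-,\quad M_i=C_i(x),\quad
\Im M_i=0\ (i<p),\quad V_j(x)=0.$$
The center of the ball solves this limit system, and the derivative there
is onto by hypothesis. Lemma~\ref{graves} gives solutions for large $k$
that tend to the center. For these, \eqref{quant} holds, and therefore
$$\omega_i=\rho_i\sum_{l=1}^k\frac1{z-\xi_{il}},\qquad
T_i=\pi\Re(\rho_i^2)\sum_{l=1}^k\delta_{\xi_{il}}.$$
Thus adding to $x$ the nodes $\xi_{il}$, with masses $\Re(\rho_i^2)>0$,
gives a solution $x'$. Two things remain to be checked.

First, we show that $g=y_i$ near each cut. Drop the index and let
$\delta=g-y$. By \eqref{wkb}, $y$ is holomorphic and close to $g_*$ between
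$E_1$ and $E_5$ and along the paths from $z_\pm$. Since
$(g^2)^-=-\rho\omega'$ and $\omega=y^-$,
$$g^2+\rho g'=q+\rho(\delta^-)',\qquad y^2+\rho y'=q.$$
Subtracting, we get
\begin{equation}\label{diff}
(g+y)\,\delta=-\rho\,(\delta^+)'.
\end{equation}
Let $H=\max_{E_5}|\delta^+|$. Cauchy's estimate and \eqref{diff} give
$\delta=O(H/k)$ on $E_3$. Hence $\delta^-=O(H/k)$ outside $E_4$. Along a path
from $z_\pm$ to a point of $E_5$, equation \eqref{diff} continues
analytically and reads
$$\rho(\delta^+)'+(g+y)\delta^+=-(g+y)\delta^-.$$
At the initial point $\delta=0$, so $\delta^+=O(H/k)$ there. Also
$\Re((g+y)\,dz/\rho)\ge ck|dz|$. Variation of constants gives
$\delta^+=O(H/k)$ along the whole path. Thus $H=O(H/k)$, so $H=0$ for large
$k$, and $\delta=0$ by \eqref{diff}. It follows that $g$ extends
meromorphically to all of $D$, with $g^2=\widetilde Q$ and with residue
$\rho_i$ at each $\xi_{il}$.

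Second, we show that $M_p$ is real. We have
$$\widetilde Q=Q_{x'}+i\Im(\rho_p^2)\sum_l(z-\xi_{pl})^{-2}.$$
By \eqref{bdry}, $g=\bar\nu+O(|\Im M_p|/k)$ on $bD$. The number
$(2\pi i)^{-1}\int_{bD}\bar\nu\,dz$ is real. So are the residues of $g$ at
the old nodes, and $M_1,\dots,M_{p-1}$. The residue theorem therefore gives
$\Im M_p=O(|\Im M_p|/k)$, and $\Im M_p=0$ for large $k$.

Now $g^2=Q_{x'}=-S'$ and $g=\bar\nu$ on $bD$. The last equations of the
system supply the remaining condition in Theorem~\ref{char}. This proves
Lemma~\ref{cuts}.

\section{Density of simple double quadrature domains in the general case}
\label{sec6}

Let $n\ge2$, and let $x_0$ be a solution from Lemma~\ref{closed}, with cuts
$J_i$ and a branch $g$ of $\sqrt Q$ off the cuts. Two hypotheses of
Lemma~\ref{cuts} may fail: $g$ may equal $-\bar\nu$ on some boundary curves,
and the $V_j$ need not vanish. We correct both by changing the sign of $g$
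across some closed trajectories, and then turning those trajectories into
cuts.

Consider a cylinder that does not end at a node. In the coordinate
$\zeta=v+it$ it is given by $0<v<H$, with $t$ periodic. The function
$\kappa=\Im(1/g)'$ equals $\dee_t\log|g|$, so it has a zero on every closed
trajectory. It is harmonic, and it is not constant, since $(1/g)'$ is
unbounded near the zeros of $Q$. Its critical points are therefore
isolated. Apply Sard's theorem to $v$ on the smooth part of $\{\kappa=0\}$.
We find that almost every level of $v$ contains a point with $\kappa=0$ and
$\dee_t\kappa\ne0$.

In each such cylinder choose two or three of these levels, called {\it
folds}. Let $\tilde g=\pm g$, where the sign changes across every fold and
$\tilde g=g$ near the critical graph. We choose the number of folds so that
$\tilde g=\bar\nu$ on all of $bD$. We place them so that
$$v_2-v_1=H/2\qquad\text{or}\qquad v_1-v_2+v_3=H/2,$$
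according as the levels are $v_1<v_2$ or $v_1<v_2<v_3$. Each level can be
varied under these constraints, so the exceptional null set can be avoided.
Now $\Re\int\tilde g\,dz$ across each of these cylinders is zero. It follows
that $\Re\int\tilde g\,dz$ has the same value on all the boundary curves.

On the $i$-th fold pick a point $b_i^0$ with $\kappa=0$ and
$\dee_t\kappa\ne0$. Choose disjoint thin annuli $R_i$ about the folds,
bounded by closed trajectories, and a small disc about $b_i^0$ in each
$R_i$. For each $j\geq1$, fix a path from $f(\gamma_0)$ to $f(\gamma_j)$ that
avoids the nodes and cuts. We require it to meet only those folds that
separate the two curves, crossing each once, transversally, at $b_i^0$.

For $x$ near $x_0$, add masses $\epsilon$ at points $b_i$ near $b_i^0$, and
let $A_i$, $B_i$ be as in \eqref{small}. Let $I$ denote the real parts of
the periods over a homology basis of the old surface $\Sigma$ that avoids
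the discs. Inside each disc that it meets, reroute the $j$-th path through a
new zero, using two paths of the kind that define $B$. Let $V_j^\epsilon$ be
the real part of the integral of $\sqrt Q\,dz$ over the result, with the
branch close to $\tilde g$ on each piece. By \eqref{small}, the two maps
\begin{equation}\label{two}
(\F,\,I,\,2\epsilon^{-1}\Im A_i,\,V_j^\epsilon)\qquad\text{and}\qquad
(\F,\,I,\,2\epsilon^{-1}\Im A_i,\,\Re B_i)
\end{equation}
of $(x,b)$ converge in $C^1$ as $\epsilon\to0$.

Both limits have surjective derivative at $(x_0,b^0)$. Indeed, the limit of
$(\F,I)$ depends on $x$ only, and its derivative is onto by
Lemma~\ref{subm}. At $x=x_0$, the limits of $2\epsilon^{-1}\Im A_i$ and
$\Re B_i$ are $\kappa(b_i)$ and $\pm v(b_i)+\text{const}$, and $(\kappa,v)$
are local coordinates at $b_i^0$. Finally, raising the level of a $b_i$ in
the cylinder adjoining $f(\gamma_j)$ changes the limit of $V_j^\epsilon$ at
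the rate $\pm2$, and leaves the others unchanged. So Lemma~\ref{graves}
gives, for small $\epsilon$, a solution $x_*$ with
$$I=I(x_0),\qquad\Im A_i=0,\qquad V_j^\epsilon=0,$$
at which both maps in \eqref{two} have surjective derivative.

We check that $x_*$ satisfies the hypotheses of Lemma~\ref{cuts}. Since
$\Im A_i=0$ and $I=I(x_0)$, all real periods outside the discs are
unchanged. So the old cuts persist, and so do the closed trajectories
bounding $R_i$. The perturbed annulus $R_i$ contains one node and two
zeros. Its double cover, with the node removed, is a sphere with six holes,
and the real period around each hole is zero. Thus $\Re\int\sqrt Q\,dz$ is
single valued on this cover. It follows that the critical graph in $R_i$ is
a theta or a dumbbell, with three adjoining cylinders.

The cylinder around $b_i$ has circumference $2\pi\sqrt\epsilon$. The other
two circumferences are bounded below and differ by
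$2\pi|A_i|=O(\epsilon)$. So the three satisfy the strict triangle
inequalities. In a dumbbell, one circumference exceeds the sum of the other
two. Hence the graph is a theta. We take as a new cut its edge that
separates the two large cylinders.

Let $g_*$ be the branch off all the cuts that is close to $g$ near the old
critical graph, and let $v_*=\Re\int g_*dz$. To see that such a branch
exists, note that in $R_i$ any branch of this real part is harmonic across
the two edges adjoining the node. It therefore increases from the theta
into both large cylinders, or decreases into both. So the branch changes
sign across $R_i$, relative to $g$, just as $\tilde g$ does. Thus $g_*$ is
close to $\tilde g$ outside the $R_i$, and $g_*=\bar\nu$ on $bD$.

Within $R_i$, the modulus of $\Re\int\sqrt Q\,dz$ from a zero to a given
point does not depend on the path. It is therefore the modulus of the
corresponding increment of $v_*$. At the points where our paths enter and
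leave the discs, the signs agree as well, since both are the signs given by
$\tilde g$. Hence $V_j=V_j^\epsilon=0$.

It remains to check the submersion property. The second map in \eqref{two}
shows, by the dimension count in \S\ref{sec4}, that the new $\Pi$ is a
submersion at $x_*$. So the functions $\Im C_i$, for all cuts but one, form
a submersion on $\M$. Let $\mathcal Z\subset\M$ be the submanifold on which
$I$, the $\Im A_i$, and the new masses are held fixed. The preceding
discussion applies to points of $\mathcal Z$ near $x_*$. It shows that all
$\Im C_i$ vanish on $\mathcal Z$ and that $V_j=V_j^\epsilon$ there. By the
first map in \eqref{two}, the $V_j$ form a submersion on $\mathcal Z$. The
two families together are therefore a submersion on $\M$.

Lemma~\ref{cuts} now applies. Each of our finitely many modifications
changes $f$ by as little as we like and preserves $U>0$. This completes the
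proof of Theorem~\ref{main}.

\section{Properties of the weights}\label{sec7}

We prove Theorem~\ref{sharp}. Let $D$ satisfy \eqref{discs} with all
$r_j>0$, and let $R$ be its inradius. If $P_D$ is the Poisson kernel of $D$,
the second identity says that
$$2\pi\sum_j r_jP_D(a_j,z)=1,\qquad z\in bD.$$
Let $z$ be a boundary point nearest to $a_j$, at distance $d_j$. Comparing
the Green's function with that of the disc of radius $d_j$ about $a_j$ gives
$P_D(a_j,z)\ge1/(2\pi d_j)$. So $r_j\le d_j\le R$. Taking $u=1$ in
\eqref{discs},
\begin{equation}\label{inr}
2\operatorname{Area}(D)=2\pi\sum r_j^2\le R\cdot2\pi\sum r_j
=R\operatorname{Length}(bD).
\end{equation}
This inequality passes to $C^1$ limits. Now let $\Om$ be smooth and convex,
with a largest inscribed disc centered at the origin. Then
$\Re(\bar z\nu)\ge R$ on $b\Om$, and the integral of $\Re(\bar z\nu)$ is
twice the area. So \eqref{inr} forces the support function to be constant,
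and $\Om$ is a disc. This proves (a).

For (b), suppose that $|r_j|=r$ for all $j$. Since $g^2$ has no residues,
the expansion of $g$ at a node $a$ has no constant term:
$$g=\frac{\pm r}{z-a}+c_1(z-a)+c_2(z-a)^2+\cdots.$$
The residues of $g^4$ and $(g')^2$ are $\pm4r^3c_2$ and $\mp4rc_2$. Thus
$g^4+r^2(g')^2$ has no residues. (This expression is a conserved density of
the modified Korteweg--de Vries equation.) On the boundary, write
$\nu=e^{i\theta}$, so that $\theta_s=d\theta/ds$ is the curvature. There
$g=\bar\nu$, $g'=-\theta_s\bar\nu^2$, and $dz=i\nu\,ds$. Hence
\begin{equation}\label{kdv}
\int_{bD}(1+r^2\theta_s^2)\,\bar\nu^3\,ds=0.
\end{equation}

Let such domains converge to $\Om$ in $C^2$. If $r\to0$ along a subsequence,
then \eqref{kdv} gives $\int_{b\Om}\nu^3ds=0$. Otherwise the number of
nodes is bounded, because the area is $N\pi r^2$. Passing to a subsequence,
we obtain $r>0$ and points $a_j\in\Obar$ with
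$$\iint_\Om\frac{dA(w)}{z-w}=\pi r^2\sum_j\frac1{z-a_j},\qquad
z\notin\Obar.$$
The left side is bounded, so no $a_j$ lies on $b\Om$. As in \S\ref{sec2},
formula \eqref{S} then defines a meromorphic Schwarz function. So $\Om$ is
an area quadrature domain, and in particular its boundary is real analytic.

Finally, under a normal displacement $\phi$ of the boundary, the first
variation of $\int\bar\nu^3ds$ is $-8\int\phi\,\theta_s\bar\nu^3ds$, which
is not zero for all $\phi$. So the domains with $\int\nu^3ds\ne0$ form a
dense open set, and those with non-analytic boundary are dense in it. None
of the latter is a limit of the kind considered. The set of such limits is
closed, so it is nowhere dense. This proves (b).

\begin{thebibliography}{BGS}

\bibitem[ADN]{ADN} S.~Agmon, A.~Douglis, and L.~Nirenberg,
{\it Estimates near the boundary for solutions of elliptic partial
differential equations satisfying general boundary conditions I},
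Comm. Pure Appl. Math. {\bf 12} (1959), 623--727.

\bibitem[AS]{AS} D.~Aharonov and H.~S.~Shapiro,
{\it Domains on which analytic functions satisfy quadrature identities},
J. Analyse Math. {\bf 30} (1976), 39--73.

\bibitem[Av]{Av} Y.~Avci, {\it Quadrature identities and the Schwarz
function}, Ph.D. thesis, Stanford University, 1977.

\bibitem[B1]{B1} S.~R.~Bell, {\it An improved Riemann mapping theorem and
complexity in potential theory}, arXiv:1110.0770.

\bibitem[B2]{B2} S.~R.~Bell, {\it The Dirichlet and Neumann and
Dirichlet-to-Neumann problems in quadrature, double quadrature, and
non-quadrature domains}, arXiv:1311.6767.

\bibitem[BGS]{BGS} S.~R.~Bell, B.~Gustafsson, and Z.~A.~Sylvan,
{\it Szeg\H o coordinates, quadrature domains, and double quadrature
domains}, arXiv:1003.2195.

\bibitem[Ch]{Ch} V.~G.~Cherednichenko, {\it Inverse logarithmic potential
problem}, VSP, Utrecht, 1996.

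\bibitem[C]{C} D.~Crowdy, {\it Quadrature domains and fluid dynamics},
Oper. Theory Adv. Appl. {\bf 156} (2005), 113--129.

\bibitem[DH]{DH} A.~Douady and J.~Hubbard, {\it On the density of Strebel
differentials}, Invent. Math. {\bf 30} (1975), 175--179.

\bibitem[F]{F} M.~V.~Fedoryuk, {\it Asymptotic analysis: linear ordinary
differential equations}, Springer, 1993.

\bibitem[Gr]{Gr} L.~M.~Graves, {\it Some mapping theorems},
Duke Math. J. {\bf 17} (1950), 111--114.

\bibitem[G1]{G1} B.~Gustafsson, {\it Quadrature identities and the Schottky
double}, Acta Appl. Math. {\bf 1} (1983), 209--240.

\bibitem[G2]{G2} B.~Gustafsson, {\it Application of half-order
differentials on Riemann surfaces to quadrature identities for arc-length},
J. Analyse Math. {\bf 49} (1987), 54--89.

\bibitem[G3]{G3} B.~Gustafsson, {\it A distortion theorem for quadrature
domains for harmonic functions}, J. Math. Anal. Appl. {\bf 202} (1996),
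169--182.

\bibitem[GSS]{GSS} B.~Gustafsson, M.~Sakai, and H.~S.~Shapiro,
{\it On domains in which harmonic functions satisfy generalized mean value
properties}, Potential Anal. {\bf 7} (1997), 467--484.

\bibitem[LL]{LL} K.~Lazebnik and E.~Lundberg, {\it Nonuniqueness of simply
connected quadrature domains}, arXiv:2612.41371.

\bibitem[MR]{MR} A.~Mart\'{\i}nez-Finkelshtein and E.~A.~Rakhmanov,
{\it Critical measures, quadratic differentials, and weak limits of zeros
of Stieltjes polynomials}, arXiv:0902.0193.

\bibitem[Sa1]{Sa1} M.~Sakai, {\it Quadrature domains}, Lecture Notes in
Math. {\bf 934}, Springer, 1982.

\bibitem[Sa2]{Sa2} M.~Sakai, {\it Linear combinations of harmonic measures
and quadrature domains of signed measures with small supports},
Proc. Edinburgh Math. Soc. {\bf 42} (1999), 433--444.

\bibitem[SU]{SU} H.~S.~Shapiro and C.~Ullemar, {\it Conformal mappings
satisfying certain extremal properties, and associated quadrature
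identities}, research report, Royal Institute of Technology, Stockholm,
1981.

\bibitem[St]{St} K.~Strebel, {\it Quadratic differentials}, Springer, 1984.

\end{thebibliography}

\end{document}
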